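# Truncated Yangian and the Spectrum of Goryachev–Chaplygin Gyrostats of Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The RTT relation for $gl(2M)$, truncated at third order with a degenerate leading term, is realized on $U(M+1)\times U(M)$. For $M=1$ this gives the Goryachev–Chaplygin gyrostat with Goryachev's singular term. For every $M$ we prove that the joint spectrum of the transfer matrices is simple, and we determine it. Polynomials of the right degrees and leading terms are eigenvalues exactly when one ordinary differential equation built from them has a prescribed monodromy.

## I. Introduction

For the rational $R$-matrix the RTT relation reads
$$(u-v)[T_{ab}(u),T_{cd}(v)]=T_{cb}(v)T_{ad}(u)-T_{cb}(u)T_{ad}(v).\tag{1.1}$$
A polynomial solution gives a system with finitely many commuting integrals. Ge, Wang and Xue [1] studied $2\times2$ solutions of degree three whose leading coefficient has rank one. They called the algebra a truncated Yangian and derived the Goryachev–Chaplygin (GC) gyrostat from it. The spectral problem of this gyrostat reduces to three-term recurrences [2–4].

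For larger matrices the algebraic side is now well developed. Degenerate leading terms lead to shifted Yangians, whose Lax matrices and Bethe subalgebras are constructed in [5, 6]. Classical tops in many dimensions come from symmetric pairs [7], the GC case being attached to $su(2,1)$ [8]. Related commuting quantum Hamiltonians are built in [9]. These works do not determine the spectrum on $L^2$.

Complete spectra in higher rank are known for finite-dimensional representations [10–12]. On infinite-dimensional Hilbert spaces, a description by monodromy is the aim of the analytic Langlands programme [13]. With irregular singularities it has been developed for $PGL_2$ [14] and for the Toda chain [15], both of which have $2\times2$ Lax matrices.

Here we keep the truncation of [1], allow matrices of any even size $2M$, and solve the spectral problem. The result is the Theorem of section II. To our knowledge it is new for every $M\ge2$. The proof uses neither a Bethe ansatz nor separated variables. It has four steps:

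1. Rewrite the model in Gaudin form and couple it to auxiliary spins.
2. Show that every eigenvalue is a differential operator with a fixed monodromy.
3. Show that, with enough spins, all such operators form a connected manifold.
4. Find one simple eigenvalue and propagate it over this manifold.

These steps occupy sections III–VI, and section VII contains further remarks. The use of Weyl modules and of the Gorenstein property follows Mukhin, Tarasov and Varchenko [10]. Step 3 replaces their count of dimensions, which is not available here.

## II. Truncated Yangian for $gl(2M)$ and GC Gyrostat

Let $n=2M+1$ and $G=U(M+1)\times U(M)$, with points $(g,h)$. The indices of $g$ run over $0,\dots,M$ and those of $h$ over $1,\dots,M$. The complex vector fields
$$E_{ij}=\sum_k g_{ik}\frac{\partial}{\partial g_{jk}},\qquad F_{ij}=\sum_k h_{ik}\frac{\partial}{\partial h_{jk}}$$
generate $gl(M+1)\oplus gl(M)$. One has $[E_{ij},g_{kl}]=\delta_{jk}g_{il}$ and $[E_{ij},(g^{-1})_{kl}]=-\delta_{il}(g^{-1})_{kj}$, and likewise for $F,h$. These relations say that the non-abelian Toda matrices (cf. [5, 16])
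$$T^g(u)=\begin{pmatrix}u-E&g\\ g^{-1}&0\end{pmatrix},\qquad T^h(u)=\begin{pmatrix}u-p-F&h\\ h^{-1}&0\end{pmatrix}\tag{2.1}$$
satisfy (1.1), where $p$ is a number. Indices of the second block carry a bar.

We use the standard properties [17] of the quantum minors
$$T^I_J(u)=\sum_\sigma \operatorname{sgn}\sigma\;T_{i_{\sigma(1)}j_1}(u-k+1)\cdots T_{i_{\sigma(k)}j_k}(u).$$
Let $c,d$ run over $1,\dots,M,\bar1,\dots,\bar M$. By the quantum Sylvester theorem $\tilde T_{cd}=(T^g)^{0c}_{0d}$ satisfies (1.1). Hence so does
$$T(u)=Z\,T^h(u)\,Z\,\tilde T(u),\qquad Z=\operatorname{diag}(a_1^{-1},\dots,a_M^{-1},-b_1,\dots,-b_M),\tag{2.2}$$
where $a_j,b_j$ are coupling constants. This $2M\times2M$ matrix is cubic in $u$ and its leading coefficient has rank $M$.

For $k\ge1$ the sum of its principal $k$-minors is a constant times $\prod_{j=1}^{k-1}(u-j-E_{00})\,\tau_k(u)$, where
$$\tau_k(u)=(a_1\cdots a_M)^2\sum_{|I|=|J|=k}Z_IZ_J\,(T^h)^I_J(u)\,(T^g)^{0J}_{0I}(u),\qquad 0\le k\le 2M,\tag{2.3}$$
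and $Z_I=\prod_{c\in I}Z_{cc}$. The zero blocks in (2.1) give $\deg\tau_k\le n-2|k-M|$, and $\tau_M$ is monic. For real parameters the adjoint in $L^2(G)$ exchanges $I$ and $J$, so the coefficients of $\tau_k$ are symmetric operators. We collect them in
$$\mathcal D=\sum_{k=0}^{2M}(-w)^{M-k}\,\tau_k(\vartheta),\qquad \vartheta=w\frac{d}{dw}.\tag{2.4}$$

Let $A,B$ be the $(M+1)\times M$ matrices with $A_{jj}=a_j$, $B_{jj}=b_j$ and all other entries zero. For real parameters, a polynomial in the two subleading coefficients of $\tau_M$ is the Hamiltonian
$$H=\operatorname{tr}E^2+\operatorname{tr}F^2+(2p-1)\operatorname{tr}F+4\operatorname{Re}\operatorname{tr}(A^tgBh^{-1}).\tag{2.5}$$
Put $R_j=\sum_ig_{ij}\,\partial/\partial g_{ij}$ and $R'_j=\sum_ih_{ij}\,\partial/\partial h_{ij}$. The integer left and right weights
$$\mu_0=E_{00},\quad \mu_j=E_{jj}+F_{jj},\qquad \nu_0=R_0,\quad\nu_j=R_j+R_j'\qquad(j\ge1)\tag{2.6}$$
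are conserved. We call a joint eigenspace of them a sector.

For $M=1$ set $x_1+ix_2=g_{11}\bar h$ and $x_3=|g_{01}|$. On a sector, after conjugation by $\sqrt{x_3}$,
$$H=\tfrac12(J^2+3J_3^2)+p'J_3+4a_1b_1x_1+\frac{l^2-\frac14}{2x_3^2}+\text{const}.$$
Here $J$ is the angular momentum on the unit sphere, $l=\nu_0-\mu_0$, and $p'+2p$ is an integer. This is the GC gyrostat with Goryachev's term (cf. [4]).

Call complex polynomials $t_0,\dots,t_{2M}$ *admissible* if, for $0\le k\le M$, both $t_{M-k}$ and $t_{M+k}$ have degree $n-2k$, and their leading coefficients are the $k$-th elementary symmetric functions of the $a_j^2$ and of the $b_j^2$ respectively. This leaves $\dim G$ free coefficients.

**Theorem.** *Let $a_1>\dots>a_M>0$, $b_1>\dots>b_M>0$, $p\in\mathbb R$ and $q=e^{2\pi ip}$.*

**(a)** *$L^2(G)$ has an orthonormal basis of smooth joint eigenfunctions of the $\tau_k(u)$. Every joint eigenspace is one-dimensional.*

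**(b)** *Polynomials $t_0,\dots,t_{2M}$ are the eigenvalues on a joint eigenfunction if and only if they are admissible and the monodromy $\Gamma$ around $w=0$ of the equation*
$$\sum_{k=0}^{2M}(-w)^{M-k}\,t_k(\vartheta)f=0\tag{2.7}$$
*satisfies*
$$(\Gamma-1)(\Gamma-q)=0,\qquad \det\Gamma=q^M.\tag{2.8}$$

For $p\notin\mathbb Z$, section V shows that (2.8) means that $\Gamma$ is conjugate to $\operatorname{diag}(1_{M+1},q1_M)$.

In the proof $p$ is complex, and $a,b$ are complex with $\operatorname{Re}a_1>\dots>\operatorname{Re}a_M>0$ and the same condition on $b$. We write $w=z^2$. Differential operators in $w$ that differ by a scalar left factor are identified.

## III. Gaudin Form and Auxiliary Spins

In this section we place $\mathcal D$ in a holomorphic family of models with spins.

**(1) Known facts.** Let $V=\mathbb C^n$, and let $e_{ab}(w)=\sum_{k\ge0}(e_{ab}x^k)w^{-k-1}$ be the currents of $gl_n[x]$. For a numerical matrix $Q$ put $L=Q+(e_{ab}(w))$ and form the column determinant
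$$\operatorname{cdet}(\partial_w-L)=\sum_{k=0}^n c_k(w)\,\partial_w^{\,n-k}.\tag{3.1}$$
We need the following results.

**(F1)** The $c_k(w)$ commute [10, 19]. The matrix $\partial_w-L$ is a Manin matrix, and so is $1-w^{-1}T(\vartheta)$ for any solution $T$ of (1.1). The column determinant of a Manin matrix $\mathsf M$ is invariant under numerical conjugation, and $\mathsf MS=0$ implies $(\operatorname{cdet}\mathsf M)S_a=0$ for all $a$ [18].

**(F2)** Let one tensor factor be the irreducible evaluation module $V_\kappa(y)$, and let the other currents be regular at $y$. Then (3.1) has a regular singularity at $y$ with exponents $\kappa_i+n-i$. This is [10, Lemma 3.4], whose proof involves only the leading pole.

**(F3)** Let $Q$ be real diagonal with distinct entries and let the $y_s$ be real and distinct. Then the $c_k$ are diagonalizable on $\bigotimes_sV(y_s)$, and every eigenvalue of (3.1) has only entire solutions [10].

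**(F4)** Monic polynomials $P$ of degree $r$ label a holomorphic family of $n^r$-dimensional Weyl modules $W(P)$, on which $P(w)e_{ab}(w)$ is polynomial. If $P$ has simple roots $w_s$, then $W(P)=\bigotimes_sV(w_s)$. The composition factors of $W((w-1)^r)$ are the $V_\kappa(1)$, where $\kappa$ runs over all partitions of $r$ with at most $n$ parts [10, §2].

Since $2c_2=(\operatorname{tr}L)^2-\operatorname{tr}L^2-(n-1)\operatorname{tr}L'$, the commuting family contains $\operatorname{tr}L^2$.

**(2) Reduction.** Index $V$ by $0,\dots,M,1',\dots,M'$ and take $Q=\begin{pmatrix}0&0\\A^t&0\end{pmatrix}$. Let $\mathfrak u$ be the span of the $e_{ij'}$, and $\mathfrak p$ the subalgebra spanned by all other $e_{ab}x^k$. Put $X=gBh^{-1}$ and $X'=hB^tg^{-1}$. Then $\mathfrak p$ acts on $C^\infty(G)$ by
$$e_{ij}\mapsto E_{ij},\quad e_{i'j'}\mapsto F_{ij}+(p-M-1)\delta_{ij},\quad e_{j'i}\mapsto X'_{ji},\quad e_{ij'}x\mapsto X_{ij},$$
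with the remaining basis elements acting by zero. Let $\operatorname{Ind}$ be the induced $gl_n[x]$-module. It is free over $U(\mathfrak u)$.

Let $W$ be a finite-dimensional module whose currents $e^W(w)$ are regular at $0$. Define $\mathcal H_W$ as the quotient of $\operatorname{Ind}\otimes W$ by the images of all $e_{ij'}-A_{ij}$. By freeness $\mathcal H_W=C^\infty(G)\otimes W$.

Write $\mathsf m_{ab}$ for the matrix units of the auxiliary space. Our choice of $Q$ gives $[e_{ij'},L]=[\mathsf m_{j'i},L]$. By (F1) the $c_k$ therefore commute with $\mathfrak u$. So (3.1) descends to an operator $\mathcal D_W$ on $\mathcal H_W$, whose coefficients are commuting differential operators on $G$. It preserves the sectors, where $\mu_0$ now includes $e^W_{00}$ and $\mu_j$ includes $e^W_{jj}+e^W_{j'j'}$.

The linear system $S'=LS$ also descends, to the quotient of $V\otimes\operatorname{Ind}\otimes W$ by the images of $e_{ij'}-\mathsf m_{j'i}-A_{ij}$. There the action of $e_{ij'}$ on $\operatorname{Ind}$ is replaced by
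$$A_{ij}-e^W_{ij'}+\mathsf m_{j'i}.\tag{3.2}$$
The sum $\sum\mathsf m_{j'i}\mathsf m_{ij'}$ equals $M+1$ on the primed block. For $S=(\xi,\eta)$ we thus obtain
$$\vartheta S=\left[\begin{pmatrix}E&A-(e^W_{ij'})+X/w\\ wA^t+X'&F+p\end{pmatrix}+w\,e^W(w)\right]S.\tag{3.3}$$

Define $L^{[k]}$ by $S^{(k)}=L^{[k]}S$. As in [19], (F1) gives $\sum_kc_kL^{[n-k]}=0$. The unprimed rows of this identity descend, because $\mathsf m_{j'i}S$ has no unprimed components. Hence every solution of (3.3), formal or smooth along a path, satisfies
$$\mathcal D_W\,\xi_i=0,\qquad i=0,\dots,M.\tag{3.4}$$

**(3) For trivial $W$ one has $w^n\mathcal D_W=\mathcal D$.** Regard $\xi_i,\eta_j$ as free generators of a module over the algebraic differential operators in $g,h$ with $w^{\pm1}$ adjoined. Let $\vartheta$ act by (3.3). Give $E,F,\vartheta,\eta$ degree one, $w$ degree two, and $g,h,\xi$ degree zero. On leading terms $\vartheta$ acts by the matrix
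$$\begin{pmatrix}E&A\\wA^t&F\end{pmatrix}$$
with commuting entries. For this matrix the coordinate $\xi_1$ is cyclic and $E_{00}$ is not an eigenvalue, as one sees at $w=0$ with generic $E,F$. So $\xi_1,\dots,\vartheta^{n-1}\xi_1$ are independent. Also the operators $\vartheta-E_{00}-j$, $j\in\mathbb Z$, are injective, and we may invert them.

Put $\Psi=(\xi,-Bh^{-1}\eta/w)$ and $\Psi'=(\eta,-B^tg^{-1}\xi)$. Then (3.3) reads
$$T^g(\vartheta)\Psi=(A\eta,\ g^{-1}\xi),\qquad T^h(\vartheta)\Psi'=(wA^t\xi,\ h^{-1}\eta).$$
We have $\Psi_{\bar0}=0$ and $(A\eta)_0=0$. Eliminating $\xi_0$ replaces $T^g(u)$ by $\hat T(u)=(u-1-E_{00})^{-1}\tilde T(u)$, which again satisfies (1.1). The vector of the other $2M$ components of $\Psi$ is then killed by $1-w^{-1}ZT^h(\vartheta)Z\hat T(\vartheta)$.

By (2.3), the column determinant of this matrix is a constant times $(\vartheta-E_{00})^{-1}w^{-M}\mathcal D$. So $\mathcal D\xi_1=0$ by (F1). Now $\mathcal D-w^n\mathcal D_W$ has order less than $n$ and kills $\xi_1$. It is therefore zero.

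**(4) The family.** Fix $\mu,\nu$ with $r=\sum_j(\mu_j-\nu_j)\ge0$. Let $\Omega$ be the connected manifold of all $\omega=(a,b,p,P)$, where $P$ is monic of degree $r$ and $P(0)\neq0$. For a scalar operator $D$, let $\mathcal H_W[D]$ be the generalized joint eigenspace of $\mathcal D_W$ in the sector $(\mu,\nu)$. Put
$$\Sigma=\{(\omega,D):\ \mathcal H_{W(P)}[D]\ne0\}.$$
As coordinates of $D$ we use the coefficients of the polynomials $(w^2P)^kc_k$, whose degrees are bounded.

Let $H_0$ be the coefficient of $w^{-2}$ in the expansion of $\operatorname{tr}L^2$ at $0$. It acts on $\mathcal H_W$ as $\operatorname{tr}E^2+\operatorname{tr}F^2$ plus terms of lower order. So it is elliptic with compact resolvent, and its Riesz projections depend holomorphically on $\omega$ [20]. Their ranges are finite-dimensional, consist of smooth vectors, and are stable under $\mathcal D_W$.

Splitting these ranges by joint eigenvalues gives, for any $(\omega_0,D_0)$, a holomorphic vector bundle $\mathcal E$ near $\omega_0$ with fibres
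$$\mathcal E_\omega=\bigoplus_{D\text{ near }D_0}\mathcal H_{W(P)}[D].\tag{3.5}$$
Consequently $\Sigma$ is a closed analytic set with discrete fibres over $\Omega$, and the projection $\Sigma\to\Omega$ is open.

## IV. Monodromy of the Eigenvalues

Let $Y$ be the set of pairs $(\omega,D)$, where $D$ has order $n$ and rational coefficients, with the following three properties.

**(A)** All solutions are holomorphic on the universal cover of $\mathbb C^*$. Their Wronskian is proportional to $P(w)$ times a power of $w$.

**(B)** There are formal solutions with the leading terms
$$\begin{aligned}&w^{\mu_0},&&e^{\pm2a_jz}z^{\mu_j+p-1/2}&&\text{at }\infty,\\ &w^{\nu_0+M},&&e^{\pm2b_j/z}z^{\nu_j+2M+p-1/2}&&\text{at }0.\end{aligned}$$

**(C)** The monodromy satisfies (2.8).

Comparing the orders of the Wronskian at $0$ and $\infty$ shows that (A) and (B) already force $\deg P=r$.

In this section we prove that $\Sigma\subset Y$. Let $(\omega,D)\in\Sigma$. Composing a Riesz projection with a joint eigencovector gives a continuous functional $\ell\ne0$, vanishing on the other sectors, such that $\ell\mathcal D_W=D\ell$. By (3.4) the functions $\ell(\xi_i)$ solve $Df=0$.

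**(1) Formal solutions.** Replace $\eta$ by $z\eta$ in (3.3). At infinity its matrix becomes
$$z\begin{pmatrix}0&A\\A^t&0\end{pmatrix}+\begin{pmatrix}E+(e^W_{ij})&0\\0&F+(e^W_{i'j'})+p-\frac12\end{pmatrix}+O(z^{-1}).$$
Let $v_a$ be the standard basis of $V$. The leading matrix has eigenvectors $v_0$ and $v_j\pm v_{j'}$, with distinct eigenvalues $0$ and $\pm a_j$. In this basis the diagonal entries of the second term are $\mu_0$ and $\frac12(\mu_j+p-\frac12)$. The system respects weights, so these entries act as scalars in the usual recursion for formal solutions. That recursion then divides only by nonzero numbers, and its leading coefficient may be any vector of the sector. Applying $\ell$ gives the first line of (B).

At $0$ conjugate further by $\operatorname{diag}(g,h)$. The leading term becomes $z^{-1}\begin{pmatrix}0&B\\B^t&0\end{pmatrix}$. As operator products,
$$(g^{-1}Eg)_{jj}=R_j+M+1,\qquad (h^{-1}Fh)_{jj}=R'_j+M.$$
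The conjugation lowers $\nu_j$ by one on the components $j$ and $j'$. This gives the exponents in the second line of (B). The leading coefficient of $\xi_i$ is $g_{ij}\psi$, where $\psi$ is any vector of the appropriate right weight. Since $\sum_ig_{ij}(g^{-1})_{ji}=1$, some $\ell(g_{ij}\psi)$ is nonzero. This proves (B).

The functions $\ell(\xi_i)$ also realize all initial data for $Df=0$. To see this, take $\psi$ with $\ell(\psi)=1$. At a point $z_0$ prescribe the values $v_0\otimes\psi$ or $(v_j\pm v_{j'})\otimes\psi$, and take the component $\xi_0$ or $\xi_j$ respectively. The numbers $z_0^{-k}\vartheta^k\ell(\xi)(z_0)$, $0\le k<n$, are rational in $z_0$. As $z_0\to\infty$ they tend to the Vandermonde matrix of $0,\pm a_j$. So they form an invertible matrix for all but finitely many $z_0$.

**(2) Simple roots of $P$.** By (F2), $D$ has exponents $0,\dots,n-2,n$ at a simple root $w_s$. The absence of logarithms there is a finite set of polynomial equations in the Laurent coefficients of the $c_k$. Their left sides come from elements of $\operatorname{End}V\otimes U(\zeta\,gl_n[\zeta])$, where $\zeta=(w_s-x)^{-1}$, and these elements are polynomial in $Q$.

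For $Q$ as in (F3) they vanish on all tensor products of vector evaluation modules at distinct real points. Such products separate the enveloping algebra, so the elements are zero. By conjugation and Zariski density they are zero for every $Q$. Hence all solutions are holomorphic at $w_s$.

From $c_1=-\operatorname{tr}L$ the Wronskian is proportional to $P(w)w^{Mp+k}$ with $k\in\mathbb Z$. When $P$ has simple roots, this proves (A) and $\det\Gamma=q^M$.

**(3) Finite-dimensional modules.** We claim that all solutions of $S'=LS$ are single-valued on any finite-dimensional rational module of $GL_n(\mathbb C[x]/(f))$. Here $f$ is any nonzero polynomial and $Q$ is arbitrary.

First take $\bigotimes_s V^*(y_s)$ with distinct $y_s$. Then $L=Q-\sum_s\pi_{0s}/(w-y_s)$, where $\pi_{0s}$ exchanges the auxiliary space with the factor $s$. Near $y_s$ write $\pi=\pi_{0s}$ and
$$L=-\frac{\pi}{w-y_s}+N_0+N_1(w-y_s)+\cdots,\qquad S=\sum_{k\ge0}S_k(w-y_s)^{k-1}.$$
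The equations begin with
$$\pi S_0=S_0,\qquad \pi S_1=N_0S_0,\qquad (1+\pi)S_2=N_0S_1+N_1S_0,$$
and the later ones are uniquely solvable. The only obstruction is
$$\big([N_0,\pi N_0\pi]+N_1-\pi N_1\pi\big)S_0=\sum_{t\ne s}\frac{[\pi_{0t},\pi_{st}]+\pi_{0t}-\pi_{st}}{(y_s-y_t)^2}\,S_0 .$$
It vanishes because $\pi_{0t}\pi_{st}=\pi_{st}\pi$ and $\pi_{st}\pi_{0t}=\pi_{0t}\pi$.

The monodromy along a fixed loop is holomorphic in the $y_s$. Taking Taylor coefficients in the $y_s$ extends the claim to tensor powers of $V^*\otimes\mathbb C[x]/(f)$. This representation is faithful. So every rational module, twisted by a power of its determinant, is a subquotient of a sum of such tensor powers. The twist multiplies solutions by a rational function, and the claim follows.

**(4) The quadratic relation.** Let $P$ have simple roots, and consider (3.3) on a small circle around $0$. Replace $B$ by $\epsilon B$, and replace $A$ by $\epsilon A$ in the upper right block only.

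The matrix $\operatorname{diag}(E,F)$ is self-adjoint and commutes with the Laplacian. All other terms are bounded on every Sobolev space. The Dyson series therefore solves (3.3) along the circle and preserves smoothness. It gives a bounded monodromy operator $\hat\Gamma$, entire in $\epsilon$ and $p$. We prove that
$$(\hat\Gamma-1)(\hat\Gamma-q)=0.\tag{4.1}$$

It suffices to work modulo $\epsilon^k$, on a finite-dimensional left-invariant space $U_0$ of regular functions. Let $U_j$ be spanned by products of $U_0$ with at most $j$ entries of $X,X'$, and put $U=\bigoplus_{j<k}\epsilon^jU_j$. The system is then finite-dimensional, on $V\otimes U\otimes W$. It is a quotient of the system on $V\otimes\operatorname{Ind}U\otimes W$. The commuting operators (3.2) are now nilpotent. So the quotient map kills $V\otimes\mathfrak u^d\operatorname{Ind}U\otimes W$ for some $d$ independent of $p$.

*Integer $p$.* In this case $U$ is a rational module of the subgroup of $GL_n(\mathbb C[x]/(x^2))$ corresponding to $\mathfrak p$. Its dual defines a homogeneous bundle on the quotient, which is a Grassmannian. The module $\operatorname{Ind}U$ is dual to the jets of sections at the base point. It thus maps to the dual of the space of global sections, a finite-dimensional rational module.

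Changing $p$ twists the bundle by a power of an ample line bundle. By Serre's theorem, for all large $|p|$ of one sign, global sections realize all jets of a prescribed order $d'$. The map is then injective on $\sum_{j\le d'}\mathfrak u^jU$. Its kernel is graded by $\sum_ie_{ii}$, so it lies in $\mathfrak u^d\operatorname{Ind}U$ when $d'$ is large. By (3), our system has trivial monodromy for infinitely many integers $p$.

*General $p$.* Multiply the coefficient of $\epsilon^j$ by $w^j$. The system becomes $\vartheta S=(\mathcal L_0+w\mathcal L_1+\cdots)S$, with $\mathcal L_0$ block triangular. The eigenvalues of $E$ and $F$ are integers. So there is a finite interval $I\subset\mathbb Z$, independent of $p$, such that the two diagonal blocks of $\mathcal L_0$ have their eigenvalues in $I$ and in $p+I$. Let $m_1,m_2$ be the sizes of these blocks. Consider the finite linear system
$$(j-\mathcal L_0)S_j=\sum_{i\in I,\ i<j}\mathcal L_{j-i}S_i\qquad(j\in I),$$
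and the same system with $p+I$ in place of $I$.

For the large integers $p$ found above, $I$ and $p+I$ are disjoint and all solutions of the differential system are Laurent series. A solution of order $j$ has its leading coefficient in $\ker(\mathcal L_0-j)$. Counting solutions by order shows that the two finite systems have at least $m_1$ and $m_2$ independent solutions.

These rank conditions are polynomial in $p$, so they hold for all $p$. For $p\notin\mathbb Z$ each such solution extends to a convergent Frobenius series. We get a basis of solutions with multipliers $1$ and $q$. This proves (4.1) for $p\notin\mathbb Z$, and by continuity for all $p$.

Set $\epsilon=1$. By the last paragraph of (1), relation (4.1) passes to $\Gamma$.

Thus (A)–(C) hold when $P$ has simple roots. Such points are dense in $\Sigma$, since $\Sigma\to\Omega$ is open. Property (C) passes to limits, and so does (A), by the maximum principle. Property (B) was proved for all $P$. In conclusion, $\Sigma\subset Y$.

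## V. Differential Operators with the Prescribed Monodromy

Let $\delta=(1,2,\dots,2)$, and replace $\mu$ by $\mu+m\delta$ and $r$ by $r+mn$. In this section we show that for all large $m$ the set $Y$ is a connected complex submanifold of dimension $\dim\Omega$.

**(1) Bessel form.** Suppose $D$ satisfies (2.8) and has formal solutions $e^{-2a_jz}z^{\rho_j}(1+O(z^{-1}))$ at infinity. Here $-M\le j\le M$, $a_0=0$, $a_{-j}=-a_j$, and the $\rho_j$ are arbitrary.

The numbers $\operatorname{Re}a_j$ are distinct. So there is a basis of solutions $f_j$ with these expansions throughout $0\le\arg z\le\pi$ [21]. Put
$$\gamma(f)=\lim_{z\to+\infty}\frac{\log|f(z)|}{2z}.$$
Since $(\Gamma f)(z)=f(e^{i\pi}z)$, we have $\gamma(f_j)=-\operatorname{Re}a_j$ and $\gamma(\Gamma f_j)=\operatorname{Re}a_j$. Hence every solution $f\ne0$ satisfies
$$\gamma(f)+\gamma(\Gamma f)\ge0,\quad\text{with equality only if $f$ is a multiple of some }f_j.\tag{5.1}$$

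Let $j>0$. By (2.8), $q\Gamma^{-1}f_j=(1+q)f_j-\Gamma f_j$, so $\gamma(\Gamma^{-1}f_j)=\operatorname{Re}a_j$. By (5.1), $\Gamma^{-1}f_j$ is a multiple of $f_{-j}$. Thus $f_j$ and $f_{-j}$ span an invariant plane on which $\Gamma$ has determinant $q$.

Similarly (2.8) gives $\gamma(\Gamma^2f_0)\le0$, so $\Gamma f_0$ is a multiple of $f_0$. The determinant condition gives $\Gamma f_0=f_0$. Hence $f_0$ is meromorphic at $w=\infty$.

The Macdonald function $y_j=w^{p/2}K_p(2a_jz)$ solves $\vartheta(\vartheta-p)y=a_j^2wy$. So it is also killed by $(\Gamma-1)(\Gamma-q)$. It is asymptotic to a nonzero multiple of $e^{-2a_jz}z^{p-1/2}$ for $|\arg z|\le\pi$. Define $\phi_j,\chi_j$ by
$$\begin{pmatrix}f_j\\ \Gamma^{-1}f_j\end{pmatrix}=\begin{pmatrix}y_j&\vartheta y_j\\ \Gamma^{-1}y_j&\vartheta\Gamma^{-1}y_j\end{pmatrix}\begin{pmatrix}\phi_j\\ \chi_j\end{pmatrix}.\tag{5.2}$$
The determinant of the matrix is a nonzero multiple of $w^p$. Under $\Gamma$, the left side and the matrix are both multiplied by $\Lambda_1=\begin{pmatrix}1+q&-q\\1&0\end{pmatrix}$. So $\phi_j,\chi_j$ are single-valued. By Cramer's rule they grow at most polynomially, hence they are meromorphic at infinity.

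In particular $\rho_{\pm j}\in p-\frac12+\mathbb Z$ for $j>0$. The same argument applies at $w=0$, with $\tilde y_j=w^{p/2}K_p(2b_j/z)$.

**(2) Vector bundles.** Let $\Phi$ be block diagonal, with first block $1$ followed by the $M$ matrices in (5.2). Define $\tilde\Phi$ likewise from the $\tilde y_j$, and put $\Lambda=1\oplus\Lambda_1^{\oplus M}$.

By (1), a point of $Y$ gives two bases of solutions, $\Phi\phi$ and $\tilde\Phi\tilde\phi$. Here $\phi=(\phi_0,\phi_1,\chi_1,\dots,\phi_M,\chi_M)$ and $\tilde\phi$ are holomorphic on $\mathbb C^*$. They are related by
$$\tilde\Phi\tilde\phi=C\,\Phi\phi,\qquad C\in GL_n,\quad C\Lambda=\Lambda C.\tag{5.3}$$
The leading terms of $\phi_j$ and $\chi_j\vartheta y_j/y_j$ have opposite parity in $z$ and cannot cancel. So (B) amounts to the bounds
$$\begin{aligned}&\phi_0=O(w^{\mu_0}),&&\phi_j=O(z^{\mu_j}),&&\chi_j=O(z^{\mu_j-1})&&\text{at }\infty,\\ &\tilde\phi_0=O(w^{\nu_0+M}),&&\tilde\phi_j=O(z^{\nu_j+2M-1}),&&\tilde\chi_j=O(z^{\nu_j+2M})&&\text{at }0,\end{aligned}\tag{5.4}$$
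together with the nonvanishing of $2M+2$ leading coefficients, one for each block at each end. We normalize these coefficients to be $1$.

Conditions (5.3) and (5.4) describe the global sections of a rank $n$ bundle $\mathcal F(a,b,p,C)$ on $\mathbb P^1$. The transition matrix $\tilde\Phi^{-1}C\Phi$ has constant determinant. Adding the bounds gives
$$\deg\mathcal F=r-2M^2-2M.$$
Conversely, a normalized section gives $n$ independent functions whose annihilating operator satisfies (A)–(C). Thus $Y$ is in bijection with the set of tuples $(a,b,p,C,\phi)$ with $\phi$ a normalized section.

**(3) A uniform bound.** Write $\mathcal F=\bigoplus\mathcal O(d_i)$ with $d_1\ge\dots\ge d_n$. Applying $\vartheta$ to $\Phi\phi$ worsens each bound in (5.4) by at most one power of $w$. So for any subbundle $\mathcal F'$ it induces an $\mathcal O$-linear map $\mathcal F'\to(\mathcal F/\mathcal F')(2)$.

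Let $i$ be the last index with $d_i>d_{i+1}+2$, or $i=0$ if there is none. Take $\mathcal F'=\bigoplus_{j\le i}\mathcal O(d_j)$. The induced map vanishes, so $\mathcal F'$ is stable under $\vartheta$.

At each end the $M+1$ blocks are irreducible, pairwise non-isomorphic meromorphic connections, as their exponential factors show. So near each end $\mathcal F'$ is a sum of blocks. The degree of $\mathcal F/\mathcal F'$ is then found by adding the bounds (5.4) over the remaining blocks. It therefore takes only finitely many values.

Consecutive degrees in $\mathcal F/\mathcal F'$ differ by at most two. Hence $d_n$ has a lower bound independent of $(a,b,p,C)$. The shift of $\mu$ by $m\delta$ replaces $\mathcal F$ by $\mathcal F(m)$. For large $m$ we thus have $d_n\ge1$ for all $(a,b,p,C)$ at once.

**(4) Smoothness.** For such $m$, $H^1(\mathcal F(-2))=0$. So the global sections form a holomorphic vector bundle of rank $\deg\mathcal F+n=r-2M^2+1$, and the $2M+2$ normalizations are independent.

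The commutant of $\Lambda$ has dimension $2M^2+2M+1$ for every $q$, including $q=1$. Hence the tuples $(a,b,p,C)$ form a connected manifold. The tuples $(a,b,p,C,\phi)$ form an affine bundle over it, of total dimension
$$(2M+1)+(2M^2+2M+1)+(r-2M^2+1)-(2M+2)=2M+1+r=\dim\Omega .$$

It remains to see that the holomorphic map from these tuples to $(\omega,D)$ is an embedding. By (5.1), any solution of the form (5.2) with coefficients meromorphic at infinity is a multiple of $f_j$. The same holds for $f_0$ and at the other end.

If a tangent vector fixes $\omega$ and $D$, the variation of each $f_j$ is such a solution. It vanishes by the normalization. The same is true at $0$, so $C$ is fixed too. The map is therefore an immersion.

Next, take a convergent sequence in $Y$. Rescale its solutions $f_j$ to have initial data of norm one at a fixed regular point. Any subsequential limit is a nonzero solution of the limiting equation. By the maximum principle near $w=\infty$, the bounds (5.4) persist and the leading coefficients converge. So this limit is a nonzero multiple of the normalized $f_j$ of the limiting equation. It follows that the normalized $f_j$ converge. The same holds at $0$, so $\phi$ and $C$ converge.

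Thus the inverse map is continuous, and $Y$ is a connected submanifold of dimension $\dim\Omega$.

## VI. Completeness and Simplicity of the Spectrum

We keep $m$ large, so that section V applies and $\mu_j\ge\nu_j$ for all $j$.

**(1) One simple eigenvalue.** Take $p\notin\mathbb Z$, replace $b$ by $\epsilon b$, and let $P$ have the roots $w_s=s/\epsilon^2$, $s=1,\dots,r$. Conjugate each spin so that $e^{(s)}_{ij'}$ is multiplied by $\epsilon$ and $e^{(s)}_{j'i}$ by $\epsilon^{-1}$. By (3.2),
$$\frac1{2\epsilon}\operatorname*{Res}_{w=w_s}\operatorname{tr}L^2=\sum_{j=1}^Ma_j\Big(e^{(s)}_{jj'}+\frac1s\,e^{(s)}_{j'j}\Big)+O(\epsilon).\tag{6.1}$$
On the $s$-th spin the limit has the distinct eigenvalues $0$ and $\pm a_j/\sqrt s$. The eigenvectors carry one unit of $\mu_0$ and of $\mu_j$ respectively.

Consider also $H_0$ and the coefficient of $w^0$ in the expansion of $w^n\mathcal D_W$ at $0$. The spins enter them only through the $e^W_{ij'}$ and the Taylor coefficients of $e^W(w)$, all of which are $O(\epsilon)$. By III(3), the second operator reduces at $\epsilon=0$ to $\tau_M(\vartheta)$ with $b=0$.

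By (2.3) this is a product of two Capelli determinants. On the isotypic component of $L^2(G)$ with highest weights $(\lambda,\kappa)$, its roots are $\lambda_i+M-i$ for $0\le i\le M$, and $\kappa_j+M-j+p$ for $1\le j\le M$. They determine $(\lambda,\kappa)$, because $p\notin\mathbb Z$.

Choose spin eigenvectors of total weight $\mu-\nu$. Take $\kappa=0$, and let $\lambda$ be the decreasing rearrangement of $\nu$. The weight $\nu$ is extremal for $\lambda$, so this component contains exactly one line with left and right weights $\nu$.

At $\epsilon=0$ these commuting operators therefore have a one-dimensional generalized eigenspace in our sector. It persists for small $\epsilon\neq0$, by the Riesz projection of $H_0$. We obtain a point of $\Sigma$ with $\dim\mathcal H_W[D]=1$.

**(2) Propagation.** The set $\Sigma\subset Y$ is closed and analytic. It has dimension $\dim\Omega$ at every point, because $\Sigma\to\Omega$ is open with discrete fibres. So it is also open in the connected manifold $Y$. By (1) it is not empty, and hence
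$$\Sigma=Y.\tag{6.2}$$

Let $Y^\circ$ be the set where $Y\to\Omega$ is a local isomorphism. It is the complement of a proper analytic subset, hence dense and connected. By (3.5), $\dim\mathcal H_W[D]$ is locally constant on $Y^\circ$. By (1) it equals one there.

Now take any $y=(\omega_0,D_0)\in Y$ and its bundle $\mathcal E$. A holomorphic germ at $y$ that vanishes on $Y$ acts as zero on the generic fibre of $\mathcal E$, and hence on $\mathcal E$. So the germs of sections of $\mathcal E$ at $\omega_0$ form a finite module of rank one over the regular local ring $\mathcal O_{Y,y}$.

The coordinates of $\omega-\omega_0$ form a regular sequence on this module, of length $\dim Y$. By the Auslander–Buchsbaum formula [22] the module is free. Therefore
$$\mathcal H_W[D_0]\cong\mathcal O_{Y,y}/(\omega-\omega_0).$$
The right side is a finite-dimensional local complete intersection, so its socle is one-dimensional [22]. The socle is the joint eigenspace. Thus every joint eigenspace in the family is a line.

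**(3) Removing the spins.** Fix a sector $(\mu,\nu)$ of the model without spins, and write $\mathcal H[D]$ for its generalized eigenspaces. Apply the above to the weights $(\mu+m\delta,\nu)$ and to $P=(w-1)^{mn}$.

For $D$ of the form (2.7) put $D'=(w-1)^mD\,(w-1)^{-m}$. Its exponents at $w=1$ are $m,\dots,m+n-1$. By (F2) and (F4), the only composition factors of $W(P)$ that can contribute to $\mathcal H_{W(P)}[D']$ are those with $\kappa=(m,\dots,m)$, and such factors occur.

Each of them is one-dimensional of weight $m\delta$. It adds $m/(w-1)$ to $L$, which conjugates $\mathcal D$ by $(w-1)^m$. So $\mathcal H_{W(P)}[D']$ has a filtration, of length at least one, whose quotients are copies of $\mathcal H[D]$. Two conclusions follow.

- The lowest step embeds $\mathcal H[D]$ in $\mathcal H_{W(P)}[D']$. By (2), the joint eigenspace of $D$ in this sector has dimension at most one.
- By (6.2), $\mathcal H[D]\ne0$ if and only if $(\omega,D')\in Y$. This holds if and only if $D$ satisfies (B) and (2.8).

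We can now finish the proof of the Theorem. An eigenvalue satisfies (2.8). It is admissible, because the exponential factors in (B) fix the leading coefficients allowed by $\deg\tau_k\le n-2|k-M|$.

Conversely, let $D$ be admissible and satisfy (2.8). Its formal solutions have the exponential factors $1,e^{\pm2a_jz}$ at infinity and $1,e^{\pm2b_j/z}$ at zero. By V(1) it satisfies (B) for some integer vectors $\mu,\nu$. Its Wronskian has no zeros on $\mathbb C^*$, so $\sum\mu_j=\sum\nu_j$. Hence $D$ is an eigenvalue in that sector. This proves (b).

By (B) an eigenvalue determines its sector, so every joint eigenspace in $L^2(G)$ is a line. For real parameters $H$ is self-adjoint and elliptic. The commuting symmetric coefficients of the $\tau_k$ can be diagonalized on each of its finite-dimensional eigenspaces. This proves (a). ∎

## VII. Further Development

**(1)** Reality of the parameters was used only to obtain an orthonormal basis. Part (b) and the one-dimensionality of joint eigenspaces hold for all complex parameters allowed at the end of section II.

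**(2)** The Theorem contains a reality statement about differential equations. For real $a,b,p$, every admissible equation (2.7) with monodromy (2.8) has real coefficients, since they are eigenvalues of symmetric operators. This is an analogue, for two irregular singular points, of the reality theorem for quasi-exponentials [10].

**(3)** For $M=1$ the group gives integer values of $l$. The operator written in [1] corresponds to $l^2=\frac14$ and differs from our case $l=0$ by a term of order $\hbar^2$. It is treated by separation of variables [3] and is not covered by the Theorem. Higher truncation orders and the trigonometric gyrostat of [1] are not treated here.
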